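# Schwarz waveform relaxation with arbitrary Ventcell conditions: a sharp rate on Lipschitz interfaces and optimal accuracy on nonmatching time grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern, Japhet and Szeftel proved that nonoverlapping Schwarz waveform relaxation with Ventcell conditions converges when the interface is smooth and the two transmission operators have the same differential part. We remove both restrictions. The algorithm converges for any two Ventcell operators, on Lipschitz interfaces and with bounded measurable coefficients in the equation. Its worst-case error after $n$ iterations is of exact order $n^{-1/2}$. For discontinuous Galerkin time stepping on unrelated time grids, we prove convergence and an optimal-order error estimate with smooth curved interfaces and advection, provided the two sides use the same tangential operator. An example shows that this proviso cannot be dropped.

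## 1. The algorithm and previous results

Let $N\ge2$ and $\mathbb R^N=\Omega_1\cup\Gamma\cup\Omega_2$, where $\Omega_1,\Omega_2$ are disjoint open sets with common boundary $\Gamma$. They need not be connected, so a decomposition into bands is covered by grouping the odd and the even bands. Throughout, $j=3-i$. Consider
$$\omega\,\partial_tu+\mathcal Au=f,\qquad \mathcal Au=\nabla\cdot(bu-\nu\nabla u)+c_0u,\qquad u(0)=u_0 .$$
Let $\lambda_i(v)=(\nu\nabla v-bv)\cdot\mathbf n_i$, with $\mathbf n_i$ the outer normal of $\Omega_i$, and let
$$S_i\phi=p_i\phi+q_i\big(\partial_t\phi+\nabla_\Gamma\cdot(r_i\phi-s_i\nabla_\Gamma\phi)\big).$$
Given $g_i^1$, the algorithm computes $u_i^n$, with initial value $u_0$, from
$$\begin{gathered}\omega\partial_tu_i^n+\mathcal Au_i^n=f\ \text{ in }\Omega_i,\qquad \lambda_i(u_i^n)+S_iu_i^n=g_i^n\ \text{ on }\Gamma,\\ g_i^{n+1}=-\lambda_j(u_j^n)+S_iu_j^n .\end{gathered}\tag{1}$$

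Halpern, Japhet and Szeftel [1] proved the following for $\omega=1$. Theorem numbers refer to the arXiv version.

* **Theorem 2.4.** Algorithm (1) converges for smooth interfaces and Lipschitz coefficients if $q_1=q_2$ is a positive constant, $r_1=r_2$, $s_1=s_2$ and $p_1+p_2>0$. The proof shows that the errors are square summable.
* **Theorem 3.4.** Its discontinuous Galerkin (DG) version on nonmatching time grids converges for parallel planar interfaces, $b=0$, $r_i=0$, and common positive constants $p,q,s$.
* **Theorem 3.5.** A time discretization error estimate holds in the Robin case $q_i=0$.

The symmetry assumptions exclude the natural choice for heterogeneous media, in which $S_i$ is built from the coefficients of $\Omega_j$. That choice is made in the computations of [1]. It is also made by Hoang [6], who defers the convergence analysis.

Other later work treats neighbouring problems. Fourier analysis gives optimized Ventcell parameters for constant coefficients and a flat interface [2]. Energy arguments cover Ventcell conditions for stationary anisotropic diffusion [5]. On Lipschitz domains, Engström and Hansen [3,4] prove convergence of the Robin method and linear convergence of modified Dirichlet–Neumann methods. On nonmatching time grids, [7] proves convergence of a Robin iteration, and [8] gives error estimates for a mortar mixed method. To my knowledge, the results of [1] are still the strongest for the heterogeneous Ventcell algorithm (1).

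## 2. New results

**Hypothesis (H).**

* $\Gamma$ is uniformly Lipschitz. That is, in a ball of fixed radius about each of its points, it is a rotated graph with a fixed Lipschitz bound, separating $\Omega_1$ from $\Omega_2$.
* All coefficients are real, bounded, measurable and independent of time, and $q_1,q_2$ are Lipschitz.
* The scalars $\omega,q_i$ and the symmetric tensors $\nu,s_i$ are uniformly positive.

No relation between $S_1$ and $S_2$ is assumed, and no sign condition is imposed on $p_i$ or $c_0$.

We write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the $L^2$ norms in the volume and on $\Gamma$. For a Laplace variable $\tau$ put $\kappa=|\tau|^{1/2}$. Equip $V=H^1(\mathbb R^N)$, $W=H^1(\Gamma)$ and $X=H^{1/2}(\Gamma)$ with the norms
$$\|v\|_V^2=\|\nabla v\|^2+\kappa^2\|v\|^2,\qquad \|\phi\|_W^2=\|\nabla_\Gamma\phi\|_\Gamma^2+\kappa^2\|\phi\|_\Gamma^2,\qquad \|\phi\|_X=\inf_{v|_\Gamma=\phi}\|v\|_V .$$
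Define $V_i=H^1(\Omega_i)$ like $V$. If $Z$ is one of these spaces or its antidual, $\mathcal Z$ denotes the distributions supported in $t\ge0$ with
$$\|v\|_{\mathcal Z}^2=\int_{\mathbb R}\|\hat v(\gamma+\mathrm i\eta)\|_Z^2\,d\eta<\infty .$$
Up to the weight $e^{-\gamma t}$, $\mathcal V_i$ is the energy space $L^2H^1\cap H^{1/2}L^2$, and $\mathcal W^*$ contains $L^2H^{-1}(\Gamma)$. Data on $(0,T)$ are extended by zero. A symbol without the subscript $i$ denotes the pair.

If $u_0\in H^1(\mathbb R^N)$ and $u_0|_\Gamma\in H^1(\Gamma)$, subtracting $u_0$ reduces (1) to zero initial data and sources $f_i\in\mathcal V_i^*$, with fluxes understood weakly. **We therefore take $u_0=0$.**

**Theorem 1.** Assume (H) and fix $\gamma$ sufficiently large.

(a) For all $f_i\in\mathcal V_i^*$ and $g_i^1\in\mathcal W^*$, the iterates are well defined and $u_i^n\to u$ in $\mathcal V_i$.

(b) Suppose $u|_\Gamma\in\mathcal W$, and put $g_i^*=\lambda_i(u)+S_iu$. Then
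$$\|u_i^n-u\|_{\mathcal V_i}\le Cn^{-1/2}\|g^1-g^*\|_{\mathcal W^*},$$
$$\sup_{t>0}e^{-\gamma t}\|(u_i^n-u)(t)\|_{H^1(\Omega_i)}\le C\Big(\frac{\log(n+1)}n\Big)^{1/2}\|e^{-\gamma t}(g^1-g^*)\|_{L^2(\mathbb R_+\times\Gamma)} .$$

(c) In every configuration satisfying (H), the map $g^1-g^*\mapsto u^n-u$ from $(\mathcal W^*)^2$ to $\mathcal V_1\times\mathcal V_2$ has norm at least $cn^{-1/2}$, with $c>0$.

Part (a) needs no extra regularity of $u$. The condition in (b) follows from the regularity $H^1L^2\cap L^2H^2$ used in [1].

### The time-discrete algorithm

Give each $\Omega_i$ its own partition of $(0,T)$, and let $k$ be the largest step in either partition. Let $\mathcal H_i$ be the piecewise polynomials of degree at most $d$, and $P_i$ the $L^2$ projection onto $\mathcal H_i$. For an interval $I$ with left endpoint $t_I$, put $[U]_I=U(t_I^+)-U(t_I^-)$, with $U(0^-)=0$. The DG derivative $D_i:\mathcal H_i\to\mathcal H_i$ is defined by
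$$\int_I(D_iU)\chi=\int_IU'\chi+[U]_I\,\chi(t_I^+)\qquad(\deg\chi\le d).$$
Write $S_i(D)$ for $S_i$ with $\partial_t$ replaced by $D$. The scheme of [1] is
$$\begin{gathered}\omega D_iU_i^n+\mathcal AU_i^n=P_if,\qquad \lambda_i(U_i^n)+S_i(D_i)U_i^n=g_i^n,\\ g_i^{n+1}=P_i\big(-\lambda_j(U_j^n)+S_i(D_j)U_j^n\big).\end{gathered}\tag{2}$$
The *coupled scheme* is (2) without the iteration indices. We denote its solution by $(U_i,g_i)$.

**Theorem 2.** Assume (H), $r_1=r_2$ and $s_1=s_2$. Suppose that the charts of $\Gamma$, and the coefficients on each $\overline\Omega_i$ and on $\Gamma$, have uniformly bounded derivatives of every order. There are $k_0,C>0$ such that the following holds for any two grids with $k\le k_0$.

(a) If $f\in L^2(0,T;H^1(\Omega_i))$ for $i=1,2$, the coupled scheme has a unique solution with $U_i\in\mathcal H_i\otimes H^2(\Omega_i)$. For all $g_i^1\in\mathcal H_i\otimes L^2(\Gamma)$,
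$$\sum_{n\ge1}\Big(\|D_i(U_i^n-U_i)\|_{L^2L^2}^2+\|U_i^n-U_i\|_{L^2H^2}^2\Big)\le C\|g^1-g\|_{L^2((0,T)\times\Gamma)}^2<\infty .$$

(b) Whenever the right side is finite,
$$\|u-U_i\|_{L^\infty L^2}+\|u-U_i\|_{L^2H^1}\le Ck^{d+1}\sum_{l=1}^2\Big(\|u\|_{H^{d+1}(0,T;H^3(\Omega_l))}+\|u\|_{H^{d+2}(0,T;H^1(\Omega_l))}\Big).$$

The grids need not be nested, quasi-uniform or of comparable size. The coefficients may jump across $\Gamma$, and $p_1\ne p_2$, $q_1\ne q_2$ are allowed. An initial value that is piecewise $H^3$, with continuous trace and flux, is again handled by subtraction.

**Theorem 3.** (a) Assume only (H). Let the two grids coincide, with $k$ small enough, and let $f\in L^2L^2$ and $g_i^1\in\mathcal H_i\otimes H^{-1}(\Gamma)$. Then (2) converges in $L^2H^1$ to the single-domain DG solution $U$. If $U|_\Gamma\in L^2H^1(\Gamma)$, then
$$\|U_i^n-U\|_{L^2H^1}\le Cn^{-1/2}\|g^1-g\|_{L^2H^{-1}(\Gamma)},$$
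with $C$ independent of the grid.

(b) Consider the heat equation with a planar interface, $r_i=0$, and any constants $p_i$, $q_i>0$ and $s_2>s_1>0$. Take $d=0$, with uniform steps $k$ in $\Omega_1$ and $k/2$ in $\Omega_2$. For every sufficiently small $k$, (2) diverges exponentially for some initial guess that is smooth in space.

Cross points and spatial discretization are not treated. Theorem 2 requires $k\le k_0$, which the special case in [1, Theorem 3.4] does not.

**Method.** The proofs in [1] use Lions' energy argument [9], which shows that each half step does not expand a suitable norm. We instead write two steps as $1-M^{-1}L$, where $L$ is the Steklov–Poincaré operator (compare [3,4]) and $M$ is close to the parallel sum [10] of $S_1$ and $S_2$. The main new point is an angle inequality between $L$ and $M$, Lemma 4. It yields a Ritt resolvent condition, to which the classical contour argument [11] applies. Theorem 2 combines this analysis with an energy inequality, in the spirit of Schatz's argument [12].

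## 3. The iteration at a fixed frequency

In this section $\tau=\kappa^2e^{\mathrm i\theta}$ with $|\theta|\le\pi/2$ and $\kappa^2\ge\gamma_0$. The number $\gamma_0\ge1$ will be enlarged finitely many times. The constants $c,C>0$ do not depend on $\tau$.

### 3.1. Preliminaries

Localization, flattening and the Fourier transform give the standard trace estimates
$$\|v\|_\Gamma^2\le C\|v\|\,\|v\|_{H^1},\qquad \|\phi\|_X^2\asymp\|\phi\|_{H^{1/2}(\Gamma)}^2+\kappa\|\phi\|_\Gamma^2 .\tag{3}$$
Thus $X=[L^2(\Gamma),W]_{1/2}$ with uniform constants, $W$ is dense in $X$, and
$$\|\phi\|_X^2\le C\|\phi\|_\Gamma\|\phi\|_W\le C\kappa^{-1}\|\phi\|_W^2 .\tag{4}$$

We also need the following fact. For $\varepsilon>0$ and $v\in V$, there is $v_\varepsilon\in V$ with
$$v_\varepsilon|_\Gamma=v|_\Gamma,\qquad\|v_\varepsilon\|\le\varepsilon\|v\|,\qquad\|v_\varepsilon\|_{H^1}\le C_\varepsilon\|v\|_{H^1}.\tag{5}$$
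To see this, cover $\Gamma$ by coordinate cylinders of fixed size and bounded overlap, with uniformly Lipschitz cutoffs $\chi_l$ summing to one on $\Gamma$. In each cylinder let $y$ be the height above the graph. The sum of the functions $(\chi_lv)(x',\varrho y)$ has the trace of $v$ and $L^2$ norm at most $C\varrho^{-1/2}\|v\|$. Taking $\varrho$ large gives (5).

Define
$$a_i(v,w)=\int_{\Omega_i}(\nu\nabla v-bv)\cdot\nabla\bar w+c_0v\bar w,\qquad a_i^\tau(v,w)=a_i(v,w)+\tau\int_{\Omega_i}\omega v\bar w,$$
$$\langle S_i\phi,\psi\rangle=\int_\Gamma(\tau q_i+p_i)\phi\bar\psi+(s_i\nabla_\Gamma\phi-r_i\phi)\cdot\nabla_\Gamma(q_i\bar\psi).$$
The forms $a_i^\tau$ and $S_i$ are uniformly bounded on $V_i$ and $W$. On the diagonal, each equals
$$x_0+e^{\mathrm i\theta}x_1+O(\kappa^{-1})(x_0+x_1).$$
Here $x_0\geq0$ is comparable to the squared norm of the gradient, and $x_1\geq0$ to $\kappa^2$ times the squared $L^2$ norm. After multiplication by $e^{-\mathrm i\theta/2}$, all these forms are therefore uniformly coercive for large $\gamma_0$.

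For $\phi\in X$, let $E\phi\in V$ have trace $\phi$ and solve the homogeneous equation in each $\Omega_i$. Then $\|E\phi\|_V\asymp\|\phi\|_X$. Define $\Lambda_i:X\to X^*$ by $\langle\Lambda_i\phi,w|_\Gamma\rangle=a_i^\tau(E\phi,w)$. It is uniformly bounded, so (4) gives
$$\|\Lambda_i\|_{W\to W^*}\le C/\kappa .\tag{6}$$
Put
$$L=\Lambda_1+\Lambda_2,\quad \Sigma=S_1+S_2,\quad B_i=S_i+\Lambda_i,\quad R_i=1-B_i^{-1}L,\quad M=B_1\Sigma^{-1}B_2 .$$
The operators $\Sigma$, $B_i$ and $M$ are isomorphisms $W\to W^*$, with uniform bounds for them and their inverses. By (4), $R_i$ is uniformly bounded on both $W$ and $X$. Since $B_1+B_2-L=\Sigma$,
$$R:=R_2R_1=1-B_2^{-1}(B_1+B_2-L)B_1^{-1}L=1-M^{-1}L .\tag{7}$$
Everything below also holds with the indices 1 and 2 exchanged.

### 3.2. The angle inequality

**Lemma 4.** For $\phi\in W$ let $\ell=\langle L\phi,\phi\rangle$ and $m=\langle M\phi,\phi\rangle$. If $\gamma_0$ is large, then
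$$|\ell|\asymp\|\phi\|_X^2,\qquad|m|\asymp\|\phi\|_W^2,\qquad\operatorname{Re}(\ell\bar m)\ge c\|\phi\|_X^2\|\phi\|_W^2 .$$

*Proof. The form $\ell$.* With $v=E\phi$,
$$\ell=\ell_0+e^{\mathrm i\theta}\ell_1+O(\kappa^{-1})\|\phi\|_X^2,\qquad\ell_0=(\nu\nabla v,\nabla v),\quad\ell_1=\kappa^2(\omega v,v).$$
Test the equation for $v$ with $v-v_\varepsilon$, which has zero trace, taking $\varepsilon=\inf\omega/(2\sup\omega)$ in (5). This gives $\kappa^2\|v\|^2\le C\|v\|_{H^1}^2$. For large $\gamma_0$ it follows that $\kappa^2\|v\|^2\le C\|\nabla v\|^2$, and so
$$\ell_0\ge c\|\phi\|_X^2 .\tag{8}$$

*The form $m$.* By (6), $M$ differs from $M_0=S_1\Sigma^{-1}S_2$ by $O(\kappa^{-1})$ in the norm of operators $W\to W^*$. Put $\phi_1=\Sigma^{-1}S_2\phi$ and $\phi_2=\phi-\phi_1$. Then $\|\phi_i\|_W\le C\|\phi\|_W$ and $S_1\phi_1=S_2\phi_2=M_0\phi$. Hence
$$\langle M_0\phi,\phi\rangle=\langle S_1\phi_1,\phi_1\rangle+\langle S_2\phi_2,\phi_2\rangle .$$
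It follows that $m=m_0+e^{\mathrm i\theta}m_1+O(\kappa^{-1})\|\phi\|_W^2$, where
$$m_0=\sum_i(q_is_i\nabla_\Gamma\phi_i,\nabla_\Gamma\phi_i)_\Gamma\ge c\|\nabla_\Gamma\phi\|_\Gamma^2,\qquad m_1=\kappa^2\sum_i(q_i\phi_i,\phi_i)_\Gamma\ge c\kappa^2\|\phi\|_\Gamma^2 .$$
The lower bounds use $\phi=\phi_1+\phi_2$. The first two assertions follow.

*The angle.* Since $\cos\theta\ge0$,
$$\operatorname{Re}(\ell\bar m)\ge\ell_0m_0+\ell_1m_1-C\kappa^{-1}\|\phi\|_X^2\|\phi\|_W^2 .$$
If $\|\nabla_\Gamma\phi\|_\Gamma\ge\kappa\|\phi\|_\Gamma$, then $m_0\ge c\|\phi\|_W^2$, and (8) bounds $\ell_0m_0$ from below. Otherwise $m_1\ge c\|\phi\|_W^2$, and (4) and (3) give
$$\|\phi\|_X^2\le C\kappa\|\phi\|_\Gamma^2\le C\kappa\|v\|\,\|v\|_{H^1}\le C\ell_1^{1/2}\|\phi\|_X ,$$
so that $\ell_1\ge c\|\phi\|_X^2$. In both cases $\ell_0m_0+\ell_1m_1\ge c\|\phi\|_X^2\|\phi\|_W^2$. Enlarging $\gamma_0$ absorbs the error term. ∎

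By Lemma 4 and (4), every quotient $\mu=\ell/m$ satisfies $|\arg\mu|\le\alpha$ for a fixed $\alpha<\pi/2$, and $|\mu|\le C/\kappa$. Fix $\beta\in(\alpha,\pi/2)$ and enlarge $\gamma_0$ so that $|\mu|\le\frac12\cos\beta$. Let
$$\mathsf S=\{z:\ |\arg z|<\beta,\ 0<|z|<\cos\beta\}.$$
Then
$$|1-z|^2\le1-|z|\cos\beta\qquad(z\in\overline{\mathsf S}).\tag{9}$$

### 3.3. Powers of $R$

**Lemma 5.** For $n\ge1$ and $\phi\in W$,
$$\|R^n\phi\|_X\le C\|\phi\|_X,\qquad\|R^n\phi\|_X\le Cn^{-1/2}\|\phi\|_W,\qquad\|R^n\phi-\phi\|_W\le Cn^{1/2}\|\phi\|_X .$$
By density, $R$ is power bounded on $X$, and $R^n\phi\to0$ in $X$ for every $\phi\in X$.

*Proof.* Let $z\notin\mathsf S\cup\{0\}$. Then $|z-\mu|\ge c(|z|+|\mu|)$ for every quotient $\mu$, so
$$|\langle(zM-L)\psi,\psi\rangle|\ge c\big(|z|\,\|\psi\|_W^2+\|\psi\|_X^2\big)\qquad(\psi\in W).\tag{10}$$
By the Lax–Milgram lemma, $zM-L$ is invertible. Put
$$\psi_z=(z-M^{-1}L)^{-1}\phi=(zM-L)^{-1}M\phi,\qquad\chi_z=(zM-L)^{-1}L\phi ,$$
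so that $\psi_z=z^{-1}(\phi+\chi_z)$. The left side of (10) is at most $C\|\phi\|_W\|\psi_z\|_W$ for $\psi=\psi_z$, and at most $C\|\phi\|_X\|\chi_z\|_X$ for $\psi=\chi_z$. Hence
$$\|\psi_z\|_X\le C|z|^{-1/2}\|\phi\|_W,\qquad\|\chi_z\|_X\le C\|\phi\|_X,\qquad\|\chi_z\|_W\le C|z|^{-1/2}\|\phi\|_X .$$

Let $\mathcal C_n$ be the boundary of $\mathsf S\cup\{|z|<(\cos\beta)/(2n)\}$. It surrounds the spectrum of $M^{-1}L$ on $W$, so
$$R^n\phi=\frac1{2\pi\mathrm i}\oint_{\mathcal C_n}(1-z)^n\psi_z\,dz=\phi+\frac1{2\pi\mathrm i}\oint_{\mathcal C_n}(1-z)^n\chi_z\,\frac{dz}z .$$
On the small arc $|1-z|^n\le e^{1/2}$. Elsewhere on $\mathcal C_n$, (9) gives $|1-z|^n\le e^{-cn|z|}$. Therefore
$$\oint_{\mathcal C_n}|1-z|^n|z|^{a-1}|dz|\le Cn^{-a}\qquad(a=0,\tfrac12,-\tfrac12).$$
These three values of $a$ give the three estimates. ∎

The next lemma is needed only for Theorem 2.

**Lemma 6.** Suppose $r_1=r_2$ and $s_1=s_2$. Let $\psi_i^0=0$ and
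$$B_i\psi_i^n=(S_i-\Lambda_j)\psi_j^{n-1}+\chi_i^n,\qquad\chi_i^n\in X^* .$$
Then $\sum_{n\le J}\|\psi^n\|_X^2\le C\sum_{n\le J}\|\chi^n\|_{X^*}^2$, with $C$ independent of $J$.

*Proof.* We may set $\chi^n=0$ for $n>J$, and all terms to zero for $n\le0$. With $\vartheta=q_1/(q_1+q_2)$ we have $S_1=\vartheta\Sigma+\tilde p$, where $\tilde p$ is a bounded function. Since $\vartheta$ is Lipschitz,
$$Q:=B_1\Sigma^{-1}=\vartheta+(\tilde p+\Lambda_1)\Sigma^{-1}$$
is uniformly bounded on $X^*$.

The recursion reads $\psi_i^n=R_i\psi_j^{n-1}+B_i^{-1}\chi_i^n$. We have $MB_2^{-1}=Q$ and $MR_2B_1^{-1}=Q(\Sigma-B_1)B_1^{-1}=1-Q$. Thus
$$M\psi_2^n-(M-L)\psi_2^{n-2}=Q\chi_2^n+(1-Q)\chi_1^{n-1}=:y^n .$$
The spectral radius of $R$ on $W$ is at most one, so $\Psi(w)=\sum w^n\psi_2^n$ converges in $W$ for $|w|<1$. It satisfies $(M-w^2(M-L))\Psi(w)=\sum w^ny^n$. By (9),
$$|m-w^2(m-\ell)|\ge|m|\,(1-|1-\mu|)\ge c|\ell| .$$
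Hence $\|\Psi(w)\|_X\le C\|\sum w^ny^n\|_{X^*}$. Apply Parseval's identity on circles whose radii increase to one. The argument for $\psi_1^n$ is symmetric. ∎

## 4. Proof of Theorem 1

Fix $\gamma>\gamma_0$ and take Laplace transforms, omitting the hats. The subdomain problem is given by the form $a_i^\tau+S_i$ on $\{v\in V_i:v|_\Gamma\in W\}$, which is coercive after rotation. The flux of its solution is defined by
$$\langle\lambda_i(u_i^n),w|_\Gamma\rangle=a_i^\tau(u_i^n,w)-\langle f_i,w\rangle .$$
Thus $u^n$ and $g^{n+1}$ depend boundedly on $(f,g^n)$, uniformly in $\tau$. The global problem is likewise well posed, and $\lambda_1(u)+\lambda_2(u)=0$. All solution operators are holomorphic and polynomially bounded for $\operatorname{Re}\tau>\gamma_0$. By the Paley–Wiener theorem, they define causal operators in time.

**(a)** Let $e_i^n=(u_i^n-u)|_\Gamma\in X$. Then $u_i^n-u=Ee_i^n$ in $\Omega_i$. The difference $e_i^{n+1}-e_j^n$ lies in $W$, even if $u|_\Gamma$ does not. The transmission condition is
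$$\Lambda_ie_i^{n+1}+\Lambda_je_j^n+S_i(e_i^{n+1}-e_j^n)=0,$$
that is, $e_i^{n+1}=R_ie_j^n$. By Lemma 5, $\|e^n\|_X\le C\|e^1\|_X$ and $\|e^n\|_X\to0$ for each $\tau$. Dominated convergence in $\eta$ proves (a).

**(b)** Now $e_i^1=B_i^{-1}(g_i^1-g_i^*)\in W$. Lemma 5 and (4) give
$$\|u_i^n-u\|_{V_i}\le C(n+\kappa)^{-1/2}\|g^1-g^*\|_{W^*} .\tag{11}$$
This proves the first estimate. For the second, use $\|g\|_{W^*}\le\kappa^{-1}\|g\|_\Gamma$, Laplace inversion, the Cauchy–Schwarz inequality and
$$\int_{\mathbb R}\frac{d\eta}{|\tau|\,(n+|\tau|^{1/2})}\le C\,\frac{\log(n+1)}n .$$

**(c)** Take a real $\Phi\in C_c^\infty(\mathbb R^{N-1})$ with $\|\partial_1\Phi\|_{L^2}=1$. In one chart of $\Gamma$, and for large $\xi>0$, put
$$\phi(x')=\xi^{(N-3)/2}\Phi(\xi x'),\qquad\mathcal J(\psi)=\int\partial_1\psi\,\partial_1\phi\,dx' .$$
For $|\eta|\le1$ we have $\|\phi\|_W\le C$, $\|\phi\|_X\le C\xi^{-1/2}$ and $\mathcal J(\phi)=1$. Also $|\mathcal J(\psi)|\le C\|\psi\|_W$, and integration by parts gives $|\mathcal J(\psi)|\le C\xi\|\psi\|_\Gamma$. By interpolation, $|\mathcal J(\psi)|\le C\xi^{1/2}\|\psi\|_X$.

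Choose $\xi=C_1n$ with $C_1$ large. The third estimate of Lemma 5 gives
$$|\mathcal J(R^n\phi)|\ge1-C(n/\xi)^{1/2}\ge\tfrac12 .$$
Hence $\|R^n\phi\|_X\ge cn^{-1/2}$ for $|\eta|\le1$.

Take $f=0$, $g_1^1=0$ and $g_2^1=(1+\tau)^{-2}B_2\phi$. This datum is causal, and bounded in $\mathcal W^*$ independently of $n$. Since $e_2^{2n+1}=(1+\tau)^{-2}R^n\phi$, we get $\|e^{2n+1}\|_{\mathcal X}\ge cn^{-1/2}$. The remaining indices follow from $\|e^{n+1}\|_{\mathcal X}\le C\|e^n\|_{\mathcal X}$. As the trace is bounded from $\mathcal V_i$ to $\mathcal X$, this proves (c). ∎

## 5. The DG derivative and the proof of Theorem 3

### 5.1. Properties of $D$

On each interval, $DU=U'+[U]_I\pi_I$. Here $\pi_I$ is the polynomial of degree at most $d$ representing evaluation at $t_I^+$, and $\|\pi_I\|_{L^2(I)}\le C|I|^{-1/2}$. Let $\tilde U(t)=\int_0^tDU$ be the reconstruction of [13]. It satisfies $\tilde U(t_I)=U(t_I^-)$. For $U$ with values in any Hilbert space,
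$$\sup_I\|U-\tilde U\|\le C\|[U]_I\|,\qquad|I|^{-1/2}\|[U]_I\|+\|U'\|_{L^2(I)}\le C\|DU\|_{L^2(I)} .\tag{12}$$
The bound on the jump follows by testing $DU$ with the Legendre polynomial of degree $d$. For a symmetric bilinear form $\mathfrak b$,
$$\int_0^T\mathfrak b(DU,U)=\tfrac12\mathfrak b(U(T),U(T))+\tfrac12\sum_I\mathfrak b([U]_I,[U]_I).\tag{13}$$

Let $w=e^{-4\gamma t}$ and $\gamma k\le1$. For scalar $U$,
$$\int_I\pi_Iw\bar U=w(t_I)\Big(\bar U(t_I^+)+O\big(\gamma|I|^{1/2}\|U\|_{L^2(I)}\big)\Big).$$
Integrating $\operatorname{Re}\,wU'\bar U$ by parts therefore gives
$$\operatorname{Re}\int_0^Tw\,DU\,\bar U\ge2\gamma\int_0^Tw|U|^2+\sum_Iw(t_I)\Big(\tfrac12|[U]_I|^2-C\gamma k^{1/2}|[U]_I|\,\|U\|_{L^2(I)}\Big).$$
For small $k$, Young's inequality yields
$$\operatorname{Re}\int_0^Tw\,DU\,\bar U\ge\tfrac32\gamma\int_0^Tw|U|^2 .\tag{14}$$
In particular, the eigenvalues of $D$ have real part greater than $\gamma$. Triangularizing $D$ shows that the subdomain problems in (2) are uniquely solvable.

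### 5.2. Proof of Theorem 3(a)

On a common grid, (2) is the iteration of Section 4 with $\tau$ replaced by the matrix $D$. Let $\Phi_n(\tau)$ map $(f,g^1)$ to $u^n-u$. The discrete error operator is
$$\Phi_n(D)=\frac1{2\pi\mathrm i}\oint(\tau-D)^{-1}\otimes\Phi_n(\tau)\,d\tau,$$
where the contour surrounds the spectrum of $D$ within $\operatorname{Re}\tau>\gamma$. On this contour $\Phi_n$ is uniformly bounded and tends strongly to zero. This proves convergence.

For the rate we use the operator-valued von Neumann inequality, which follows from the Cayley transform and Sz.-Nagy's dilation theorem [15]:

> If $D-\gamma$ is strictly accretive on a finite-dimensional Hilbert space, and $\Psi$ is bounded and holomorphic on $\operatorname{Re}\tau>\gamma$ with values in the operators between two Hilbert spaces, then $\|\Psi(D)\|\le\sup_\tau\|\Psi(\tau)\|$.

By (11), the map $g^1-g^*\mapsto u^n-u$ has norm at most $Cn^{-1/2}$ from $H^{-1}(\Gamma)$ to $H^1$, throughout this half-plane. Apply the inequality with the inner product in (14). Its norm is equivalent to that of $L^2(0,T)$, independently of the grid. ∎

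### 5.3. Proof of Theorem 3(b)

Take $f=0$. The iteration on $(0,k)$ does not depend on later times. On this interval
$$kD_1=1,\qquad kD_2=\mathsf D:=\begin{pmatrix}2&0\\-2&2\end{pmatrix}.$$
The projection $P_2$ duplicates a value, and $P_1$ averages two values.

Take the Fourier transform along $\Gamma$, restrict to $1\le k|\xi|^2\le2$, and put $y_i=s_ik|\xi|^2$. Then $kS_i(D)=q_i(kD+y_i)+O(k)$, while $k\Lambda_i=k(D_i+|\xi|^2)^{1/2}=O(k^{1/2})$. So two iterations multiply $\hat g_1$ by a scalar which, up to a uniform error $O(k^{1/2})$, equals
$$\begin{aligned}\frac{1+y_2}{1+y_1}\cdot\frac12\,(1,1)(\mathsf D+y_1)(\mathsf D+y_2)^{-1}\binom11&=\frac{1+y_2}{1+y_1}\Big(1+(y_1-y_2)\frac{3+y_2}{(2+y_2)^2}\Big)\\&=1+\frac{y_2-y_1}{(1+y_1)(2+y_2)^2}.\end{aligned}$$
Since $s_2>s_1$, the multiplier exceeds $1+c$ for small $k$. Choose $g_1^1$ on $(0,k)$ to be a nonzero real Schwartz function with Fourier support in this annulus. In $L^2((0,k)\times\Omega_1)$ we then have $\|U_1^{2n+1}\|\ge(1+c)^n\|U_1^1\|>0$. ∎

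## 6. Proof of Theorem 2

Functions are now real, and constants may depend on $T$ and $d$. Unless stated otherwise, they do not depend on the grids. We use the standard $H^2$ and $H^3$ regularity of elliptic Dirichlet and transmission problems [16, Chapter 4], and elliptic regularity on $\Gamma$. The local estimates are summed over a uniform cover.

Put $\mathcal B\phi=\nabla_\Gamma\cdot(r\phi-s\nabla_\Gamma\phi)$, where $r=r_i$ and $s=s_i$. Call $U\in\mathcal H_i\otimes H^2(\Omega_i)$ *regular* if its trace $\phi$ has values in $H^2(\Gamma)$.

Subdomain solutions with $L^2$ data are regular. Indeed, the flux $\lambda=\lambda_i(U)$ lies in $H^{-1/2}$, so the boundary condition gives $\phi\in H^{3/2}$. Then $U\in H^2$ and $\lambda\in H^{1/2}$, and the boundary condition gives $\phi\in H^2$. In particular, all iterates are regular.

For $U$ on $\Omega_i$ define the incoming and outgoing data
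$$h^+(U)=(D_i+\mathcal B)\phi+q_i^{-1}(p_i\phi+\lambda),\qquad h^-(U)=(D_i+\mathcal B)\phi+q_j^{-1}(p_j\phi-\lambda).$$
The transmission condition in (2) becomes $h^+(U_i^{n+1})=P_ih^-(U_j^n)$. We use the norm
$$\|h\|_*^2=\int_0^T\!\!\int_\Gamma\frac{q_1q_2}{q_1+q_2}\,h^2,$$
for which both $P_i$ are orthogonal projections. Finally, set
$$\mathcal E(U)=\|D_iU\|_{L^2L^2}^2+\|U\|_{L^2H^2}^2+\sum_I\|[U]_I\|_{H^1}^2,\qquad\mathcal N(U)=\|U\|_{L^2H^1}^2+\|U\|_{L^\infty L^2}^2 .$$
For pairs, these quantities are summed over $i$. For a source $F$, $\|F\|$ is the $L^2L^2$ norm.

### 6.1. An energy inequality with a lower-order defect

**Lemma 7.** If $U$ is regular and $F=\omega D_iU+\mathcal AU$, then
$$\|h^-(U)\|_*^2+c\,\mathcal E(U)\le\|h^+(U)\|_*^2+C\mathcal N(U)+C\|F\|^2 .$$

*Proof.* We adapt the multipliers of [1, Theorem 2.4]. Write $D=D_i$, and let $\approx$ denote equality up to terms bounded by $C\mathcal E^{1/2}(\mathcal N^{1/2}+\|F\|)$. By (3),
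$$\|\lambda\|_{L^2L^2(\Gamma)}^2+\|\phi\|_{L^2H^1(\Gamma)}^2\approx0 .$$
Put $\partial_\nu U=\nu\nabla U\cdot\mathbf n_i$. Expand the squares, and integrate by parts on $\Gamma$ in the product of $\mathcal B\phi$ with $\phi$. This gives
$$\tfrac12\big(\|h^+\|_*^2-\|h^-\|_*^2\big)\approx\int_0^T(D\phi,\partial_\nu U+\varpi\phi)_\Gamma+\int_0^T(\mathcal B\phi,\partial_\nu U)_\Gamma,\tag{15}$$
where $\varpi=(q_jp_i-q_ip_j)/(q_1+q_2)-b\cdot\mathbf n_i$. The equation can be written
$$\nabla\cdot(\nu\nabla U)=\omega DU+F_0,\qquad\|F_0\|\le\|F\|+C\mathcal N^{1/2}.\tag{16}$$

*First integral.* By (3), we can choose $C_0$ so that
$$\mathfrak b(v,w)=(\nu\nabla v,\nabla w)+(\varpi v,w)_\Gamma+C_0(v,w)$$
is coercive on $H^1(\Omega_i)$. Green's formula, (16) and (13) give
$$\int_0^T(D\phi,\partial_\nu U+\varpi\phi)_\Gamma\approx\int_0^T\big[(\omega DU,DU)+\mathfrak b(DU,U)\big]\ge c\|DU\|_{L^2L^2}^2+c\sum_I\|[U]_I\|_{H^1}^2 .$$

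*Second integral.* Project the $N$ coordinate vectors onto the tangent spaces of $\Gamma$ and apply $s^{1/2}$. Extend the results to vector fields $Z_1,\dots,Z_N$ on $\overline\Omega_i$, bounded with all derivatives. Let $Z_l^*$ be the formal adjoint of $Z_l$ in $L^2(\omega\,dx)$, and put $\tilde{\mathcal B}=\sum Z_l^*Z_l$.

The fields are tangent to $\Gamma$, so integration by parts along them produces no boundary terms. On $\Gamma$, $\tilde{\mathcal B}-\mathcal B$ is a tangential operator of order one. Apply Green's formula and commute $Z_l$ with $\nabla$ and $\nu$. For $v\in H^3(\Omega_i)$ this gives
$$\langle\mathcal Bv,\partial_\nu v\rangle_\Gamma=(\nabla\cdot(\nu\nabla v),\tilde{\mathcal B}v)+\sum_l(\nu\nabla Z_lv,\nabla Z_lv)+O\big(\|v\|_{H^1}\|v\|_{H^2}\big).$$
This extends to $v\in H^2$ by density, with the $H^{-1/2}$–$H^{1/2}$ pairing on the left. By (16) and (13),
$$\int_0^T(\nabla\cdot(\nu\nabla U),\tilde{\mathcal B}U)\approx\sum_l\int_0^T(\omega DZ_lU,Z_lU)\ge0 .$$
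Up to admissible terms, the second integral in (15) is therefore at least $c\sum_l\|\nabla Z_lU\|_{L^2L^2}^2$.

*Conclusion.* The $Z_l$ span the tangent spaces, so $\|v\|_{H^{3/2}(\Gamma)}\le C(\sum_l\|\nabla Z_lv\|+\|v\|_{H^1})$. Dirichlet regularity and (16) then give
$$\|U\|_{L^2H^2}^2\le C\Big(\|DU\|_{L^2L^2}^2+\sum_l\|\nabla Z_lU\|_{L^2L^2}^2+\mathcal N+\|F\|^2\Big).$$
Combining these bounds with Young's inequality proves the lemma. ∎

### 6.2. Control of the defect

As noted in [1], the projections prevent the use of Gronwall's lemma to remove the term $\mathcal N$. We instead regard the discrete iterates as a perturbed solution of the continuous iteration, and apply Lemma 6.

**Lemma 8.** Let $U_i^0=0$, and let $U_i^1,\dots,U_i^J$ be any regular functions. Put
$$F_i^n=\omega D_iU_i^n+\mathcal AU_i^n,\qquad\delta_i^n=(1-P_i)h^-(U_j^{n-1}),\qquad\epsilon_i^n=h^+(U_i^n)-P_ih^-(U_j^{n-1}).$$
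Then, with $C$ independent of $J$,
$$\sum_{n\le J}\mathcal N(U^n)\le C\sum_{n\le J}\Big(k\,\mathcal E(U^n)+k^{1/2}\|\delta^n\|_*^2+\|\epsilon^n\|_*^2+\|F^n\|^2\Big).$$

*Proof.* Let $\mathcal X_T=L^2(0,T;H^{1/2}(\Gamma))\cap H^{1/4}(0,T;L^2(\Gamma))$. Indicator functions of intervals are uniformly bounded multipliers on $H^{\pm1/4}(\mathbb R)$. Hence $\mathcal X_T$ and its dual $\mathcal X_T^*$ are the restrictions of $\mathcal X$ and $\mathcal X^*$ to $(0,T)$. By Plancherel's theorem and causality, the bounds of Section 3, including Lemma 6, hold in these spaces.

*Step 1: a single function.* Let $U$ be regular on $\Omega_i$, with trace $\phi$, flux $\lambda$ and source $F$. Put $\Delta^2=k\mathcal E(U)+\|F\|^2$. By (12), $\mathcal N(U-\tilde U)\le C\Delta^2$. For $v\in H^1(\Omega_i)$,
$$(\omega\partial_t\tilde U,v)+a_i(\tilde U,v)=(\lambda,v)_\Gamma+\big[(F,v)+a_i(\tilde U-U,v)\big].\tag{17}$$
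The bracket has norm at most $C\Delta$ in $L^2(0,T;H^1(\Omega_i)^*)$. The function $\tilde U-E\tilde\phi$ solves the problem with this source and zero Dirichlet data, and its weak flux is $\lambda-\Lambda_i\tilde\phi$. Coercivity of $a_i^\tau$ gives
$$\|\tilde U-E\tilde\phi\|_{L^2H^1(\Omega_i)}+\|\lambda-\Lambda_i\tilde\phi\|_{\mathcal X_T^*}\le C\Delta .\tag{18}$$

Let $G=\partial_t+\mathcal B$, and define
$$\psi=\tilde\phi+G^{-1}\mathcal B(\phi-\tilde\phi),\qquad\text{so that}\qquad G\psi=(D_i+\mathcal B)\phi .$$
For large $\gamma_0$, $(\tau+\mathcal B)^{-1}:W^*\to W$ is uniformly bounded. The operator
$$(\tau+\mathcal B)^{-1}\mathcal B=1-\tau(\tau+\mathcal B)^{-1}$$
is therefore uniformly bounded from $H^1(\Gamma)$ to $W$, and on $L^2(\Gamma)$. By interpolation it is uniformly bounded from $H^{1/2}(\Gamma)$, with its usual norm, to $X$. Hence
$$\|\psi-\tilde\phi\|_{\mathcal X_T}\le C\|\phi-\tilde\phi\|_{L^2H^{1/2}}\le C\Delta .$$
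Together with (18), this gives
$$\|\lambda-\Lambda_i\psi\|_{\mathcal X_T^*}+\|\phi-\psi\|_*\le C\Delta .\tag{19}$$

It also shows that $\|\tilde U\|_{L^2H^1}$, $\|\lambda\|_{\mathcal X_T^*}$ and $\|\tilde\phi\|_{\mathcal X_T}$ are at most $C(\|\psi\|_{\mathcal X_T}+\Delta)$. Testing (17) with $\mathbf 1_{(0,t)}\tilde U$ gives the same bound for $\|\tilde U(t)\|$. Thus
$$\mathcal N(U)\le C\big(\|\psi\|_{\mathcal X_T}^2+\Delta^2\big).\tag{20}$$

*Step 2: the sequence.* Construct $\psi_i^n$ and $\Delta_i^n$ from $U_i^n$. Multiply the identity
$$h^+(U_i^n)-h^-(U_j^{n-1})=\epsilon_i^n-\delta_i^n$$
by $q_i$, and use $S_i=p_i+q_iG$ and (19). We obtain the recursion of Lemma 6, with
$$\|\chi_i^n\|_{\mathcal X_T^*}\le C\big(\Delta_i^n+\Delta_j^{n-1}+\|\epsilon_i^n\|_*\big)+\|q_i\delta_i^n\|_{\mathcal X_T^*} .$$
The function $q_i\delta_i^n$ has zero mean on each interval $I$ of grid $i$. If $v_I$ is the mean of $v$ on $I$, then
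$$\sum_I\int_I\|v-v_I\|_\Gamma^2\le k^{1/2}\sum_I\iint_{I\times I}\frac{\|v(t)-v(t')\|_\Gamma^2}{|t-t'|^{3/2}}\,dt\,dt'\le Ck^{1/2}\|v\|_{\mathcal X_T}^2 .$$
By duality, $\|q_i\delta_i^n\|_{\mathcal X_T^*}\le Ck^{1/4}\|\delta_i^n\|_*$. Lemma 6 and (20) complete the proof. ∎

### 6.3. Proof of Theorem 2(a)

*Stability.* Consider a sequence as in Lemma 8 with $\epsilon^n=0$ for $n\ge2$. Then $\delta^1=0$ and $\epsilon^1=h^+(U^1)$. For $n\geq2$,
$$\|h^+(U_i^n)\|_*^2=\|h^-(U_j^{n-1})\|_*^2-\|\delta_i^n\|_*^2 .$$
Summing Lemma 7 over $i$ and $n$ gives
$$\|h^-(U^J)\|_*^2+\sum_{n\le J}\big(c\,\mathcal E(U^n)+\|\delta^n\|_*^2\big)\le\|h^+(U^1)\|_*^2+C\sum_{n\le J}\big(\mathcal N(U^n)+\|F^n\|^2\big).$$
Insert Lemma 8. For $k\le k_0$ the terms with factors $k$ and $k^{1/2}$ are absorbed, leaving
$$\|h^-(U^J)\|_*^2+\sum_{n\le J}\mathcal E(U^n)\le C\|h^+(U^1)\|_*^2+C\sum_{n\le J}\|F^n\|^2 .\tag{21}$$

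*Existence.* Apply (21) to the iterates of (2), for which $F_i^n=P_if$. The means $\bar U^J=J^{-1}\sum_{n\le J}U^n$ are bounded in $L^2H^2$, and
$$h^+(\bar U_i^J)-P_ih^-(\bar U_j^J)=J^{-1}\big(h^+(U_i^1)-P_ih^-(U_j^J)\big)=O(J^{-1/2}).$$
A weak limit point thus solves the coupled scheme, with the transmission conditions holding in $H^{-1/2}(\Gamma)$.

*Regularity.* We show that every $H^2$ solution $U$ of the coupled scheme is regular. This step is qualitative, so the grids are fixed and $D_i,P_i$ are simply matrices. Note that $\mathcal AU_i=P_if-\omega D_iU_i\in H^1$.

The transmission conditions give $\mathcal BP_i(\phi_1-\phi_2)\in H^{1/2}$ for $i=1,2$. Since $(P_1,P_2)$ is injective on $\mathcal H_1+\mathcal H_2$, it follows that $\phi_1-\phi_2\in H^{5/2}$.

Let $P_0$ be the orthogonal projection onto $\mathcal H_1\cap\mathcal H_2$. On $\mathcal H_1\times\mathcal H_2$, the linear map $(\phi_1,\phi_2)\mapsto(1-P_0)\phi_i$ vanishes when $\phi_1=\phi_2$, so it factors through $\phi_1-\phi_2$. Hence $(1-P_0)\phi_i\in H^{5/2}$, and Dirichlet regularity gives $(1-P_0)U_i\in H^3$.

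Now apply $P_0$ to the two conditions $h^+(U_i)=P_ih^-(U_j)$ and add them. The terms containing $D_i$ and $\mathcal B$ cancel, which shows that $P_0(\lambda_1+\lambda_2)\in H^{3/2}$. So $P_0U$ solves an elliptic transmission problem with source in $H^1$, jump in $H^{5/2}$ and flux jump in $H^{3/2}$. Therefore $P_0U_i\in H^3$. Thus $U_i\in H^3$ is regular, and $g_i\in L^2$.

*Convergence and uniqueness.* Apply (21) to $U^n-U$, for which $F^n=0$ and $h^+(U_i^1-U_i)=q_i^{-1}(g_i^1-g_i)$. This gives the estimate in (a). Any two solutions are limits of the same sequence of iterates, so they coincide. ∎

### 6.4. Proof of Theorem 2(b)

Normalize the norm of $u$ in the statement to one. Let $\Pi_i$ be the usual DG projection [14, Chapter 12]. It preserves the value at the right endpoint of each interval and the moments of degree less than $d$. It satisfies $D_i\Pi_iu=P_i\partial_tu$ and
$$\|v-\Pi_iv\|_{L^2(I)}+\|v-P_iv\|_{L^2(I)}\le C|I|^{d+1}\|\partial_t^{d+1}v\|_{L^2(I)},$$
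together with the analogous $L^\infty$ bound. Hence $\mathcal N(u-\Pi_iu)\le Ck^{2d+2}$, and it remains to estimate $\Theta_i=U_i-\Pi_iu$.

Write $\mathcal E=\mathcal E(\Theta)$, $\mathcal N=\mathcal N(\Theta)$, $h_i^\pm=h^\pm(\Theta_i)$ and $\delta_i=(1-P_i)h_j^-$.

*Consistency.* The source of $\Theta_i$ is $F_i=\mathcal A(P_i-\Pi_i)u$, so $\|F\|\le Ck^{d+1}$. On $\Gamma$ put $\zeta_i=\mathcal Bu+q_i^{-1}(p_iu+\lambda_i(u))$, and
$$\rho_i^+=(P_i-1)\partial_tu+(\Pi_i-1)\zeta_i,\qquad\rho_i^-=(P_i-1)\partial_tu+(\Pi_i-1)\zeta_j .$$
Both $\partial_tu$ and $\zeta_i$ are bounded in $H^{d+1}(0,T;H^{1/2}(\Gamma))$. Summing over the intervals of grid $i$, we get
$$\sum_I|I|^{-2d-2}\|\rho_i^\pm\|_{L^2(I;H^{1/2}(\Gamma))}^2\le C .\tag{22}$$
Since $\lambda_1(u)=-\lambda_2(u)$,
$$h^+(\Pi_iu)=\partial_tu+\zeta_i+\rho_i^+,\qquad h^-(\Pi_ju)=\partial_tu+\zeta_i+\rho_j^- .$$
Therefore
$$\epsilon_i:=h_i^+-P_ih_j^-=P_i(\rho_j^--\rho_i^+),\qquad\|\epsilon\|_*\le Ck^{d+1}.$$

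*The weak norm.* Apply Lemma 8 to the constant sequence $U^n=\Theta$ for $n\geq1$. Divide by $J$ and let $J\to\infty$, so that the exceptional term $n=1$ disappears. We obtain
$$\mathcal N\le Ck^{1/2}\big(\mathcal E+\|\delta\|_*^2\big)+Ck^{2d+2}.\tag{23}$$

*The strong norm.* We have $\|h_i^+\|_*^2\le\|h_j^-\|_*^2-\|\delta_i\|_*^2+2(h_i^+,\epsilon_i)_*$. Lemma 7 thus gives
$$c\,\mathcal E+\|\delta\|_*^2\le C\mathcal N+Ck^{2d+2}+2\sum_i(h_i^+,\epsilon_i)_* .\tag{24}$$
Using $P_ih_i^+=h_i^+=h_j^--\delta_i+\epsilon_i$, we rewrite the last term as
$$(h_i^+,\epsilon_i)_*=(h_j^-,\rho_j^-)_*-(h_i^+,\rho_i^+)_*+(\epsilon_i-\delta_i,\rho_j^-)_* .\tag{25}$$
Each $h$ is now paired with a consistency error from its own grid. This is why no relation between the grids is needed.

To estimate these pairings, use $D_i\Theta_i=\Theta_i'+[\Theta_i]_I\pi_I$, the inequality $\|v\|_{H^1}^2\le C\|v\|\|v\|_{H^2}$, the inverse inequality in time and (12). They give
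$$|I|\,\|D_i\Theta_i\|_{L^2(I;H^1)}^2\le C\|[\Theta_i]_I\|_{H^1}^2+C\|D_i\Theta_i\|_{L^2(I;L^2)}\|\Theta_i\|_{L^2(I;H^2)} .$$
The right sides sum to at most $C\mathcal E$. By the trace inequality (3) and the Cauchy–Schwarz inequality,
$$\sum_I|I|^{1/2}\|D_i\Theta_i\|_{L^2(I\times\Gamma)}^2\le C\mathcal E .$$
The remaining part $h_i^\pm-D_i\Theta_i|_\Gamma$ has norm at most $C\mathcal E^{1/2}$ in $L^2H^{-1/2}(\Gamma)$. With (22), these two bounds give
$$|(h_i^\pm,\rho_i^\pm)_*|\le Ck^{d+3/4}\mathcal E^{1/2}.$$
The last term of (25) is at most $Ck^{d+1}(k^{d+1}+\|\delta\|_*)$. By Young's inequality, (24) becomes
$$\mathcal E+\|\delta\|_*^2\le C\mathcal N+Ck^{2d+3/2}.$$

Inserting this into (23) gives $\mathcal N\le Ck^{1/2}\mathcal N+Ck^{2d+2}$. After decreasing $k_0$ if necessary, $\mathcal N\le Ck^{2d+2}$. ∎
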